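\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Poin}{Poin}

\begin{document}

\title[Why most Schubert varieties are not adjoint Hessenberg varieties]{Why Most Schubert Varieties of Types A and C are not Adjoint Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar, Precup and Shareshian proved that in types A and C, a Schubert variety can be an adjoint Hessenberg variety only if its permutation avoids the pattern $[4231]$. We give one short proof for both types, using neither folding nor matrix computations. In type A the argument excludes three more patterns. We also give a short proof, with no exceptional cases, of their theorem that certain Schubert divisors are not isomorphic to any adjoint Hessenberg variety in the same flag variety.
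\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schubert varieties and Hessenberg varieties are two much studied families of subvarieties of the flag variety. Tymoczko asked whether the first family is contained in the second, and Escobar, Precup and Shareshian answered several forms of her question in \cite{EPS}. Our aim is to give simpler proofs of their principal results.

Throughout, $T\le B$ are a maximal torus and a Borel subgroup of a connected complex reductive group $G$, and $\h\subseteq\fb\subseteq\g$ are the three Lie algebras. Each element $w$ of the Weyl group $W$ has a representative $\dot w\in N_G(T)$ and determines a Schubert cell $C_w=B\dot wB/B$ in $\B=G/B$. The closure of $C_w$ is the Schubert variety $X_w$.

\begin{definition}
Let $V$ be a finite-dimensional rational $G$-module. A \textbf{Hessenberg space} is a $B$-stable subspace $H\subseteq V$. Together with a vector $x\in V$, it determines the \textbf{Hessenberg variety}
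\[
\B(x,H):=\{gB\in\B : g^{-1}\cdot x\in H\}.
\]
If $V$ is the adjoint module $\g$, we call $\B(x,H)$ an \textbf{adjoint Hessenberg variety}.
\end{definition}

The adjoint case goes back to De Mari, Procesi and Shayman \cite{DPS}, and the general case to Goresky, Kottwitz and MacPherson \cite{GKM}. As in \cite{EPS}, we do not require that $\fb\subseteq H$, and $x$ is arbitrary.

Two facts are established quickly in \cite{EPS}. Each Schubert variety is a Hessenberg variety for a suitable $V$, and one cannot always take $V=\g$. The main theorem goes much further in types A and C. It appears in \cite{EPS} as Theorems 1.8 and 1.12, which we state together. We use the realization of $Sp_{2n}(\C)$ from that paper, recalled in Section \ref{sec.AC}, so that $W\le S_{2n}$ in type C.

\begin{theorem}[See Theorem \ref{pattern} below]\label{pattern.intro}
Let $G$ be $GL_n(\C)$, $SL_n(\C)$ or $Sp_{2n}(\C)$, with $B$ its upper triangular Borel subgroup. If $w\in W$ contains the pattern $[4231]$, then $X_w$ is not equal to any adjoint Hessenberg variety in $\B$.
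\end{theorem}

By the Marcus--Tardos Theorem \cite{MT}, this leaves at most exponentially many candidates for $w$ as $n$ grows.

The only earlier proof known to us is the original one. In type A it follows the entries of $x$ under conjugation by elementary matrices and ends with a table of eight cases \cite[Section 4]{EPS}. Type C takes all of \cite[Section 6]{EPS}. There one lifts $H$ to a Hessenberg space in $\mathfrak{sl}_{2n}(\C)$, shows that containment of a Schubert cell survives the lift, and then carries out a second case analysis.

Our proof replaces $x$ by the linear span $M$ of its $B$-orbit. Like $H$, this is a Hessenberg space, and the problem reduces to comparing the sets of roots of $M$ and $H$. In both types the roots are the differences $\epsilon_p-\epsilon_q$ with $p\ne q$, and this is enough to make the comparison in a few lines. We keep from \cite{EPS} the plan of exchanging the two middle entries of the pattern, and the separate treatment of the diagonal part. The inequalities that drive the comparison describe the right hull of a permutation, introduced by Sj\"ostrand in \cite{Sj}. Combining our lemmas with his main theorem gives a stronger conclusion in type A.

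\begin{corollary}[See Section \ref{sec.more} below]\label{more}
Let $G$ be $GL_n(\C)$ or $SL_n(\C)$. If $X_w$ is equal to an adjoint Hessenberg variety in $\B$, then $w$ avoids $[4231]$, $[35142]$, $[42513]$ and $[351624]$.
\end{corollary}

These four patterns characterize the Schubert varieties that are defined by inclusions, in the sense of Gasharov and Reiner \cite{GR}.

The other long argument in \cite{EPS} concerns isomorphism in place of equality, and yields Theorem 1.9 of that paper. Write $s_i$ for the transposition $(i,i+1)$ and $w_0$ for the longest element of $S_n$.

\begin{theorem}[See Theorem \ref{iso} below]\label{iso.intro}
Let $G$ be $GL_n(\C)$ or $SL_n(\C)$, and let $3\le i\le n-3$. Then $X_{s_iw_0}$ is not isomorphic to any adjoint Hessenberg variety in $\B$.
\end{theorem}

The proof in \cite{EPS} analyzes the pairs $(x,H)$ giving varieties of codimension one, computes Euler characteristics from an affine paving, and needs a further Betti number computation when $(n,i)$ is $(8,3)$ or $(8,5)$. We observe instead that an irreducible adjoint Hessenberg variety of codimension one is a flag bundle. Its Poincar\'e polynomial therefore vanishes at a root of unity where that of $X_{s_iw_0}$ does not. For the largest proper Hessenberg space, the relevant factor of the Poincar\'e polynomial was found by counting points over finite fields in \cite[Theorem 3]{EPS2}. That paper also treats $i\in\{2,n-2\}$, which we do not consider.

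Section \ref{sec.prelim} fixes notation and introduces $M$. For completeness, Section \ref{sec.highest} proves the two facts mentioned before Theorem \ref{pattern.intro}; we claim no new ideas there. Theorem \ref{pattern.intro} and Corollary \ref{more} are proved in Section \ref{sec.pattern}, and Theorem \ref{iso.intro} in Section \ref{sec.iso}. The last three sections are independent of one another, and no proof relies on a result of \cite{EPS} or \cite{EPS2}.

\section{Notation and preliminary facts}\label{sec.prelim}

The standard material used below can be found in \cite{BB,HumLie,HumLAG}.

\subsection{Roots and the Bruhat order}
Let $\Phi$ be the root system of $\g$, let $\g_\alpha$ be the root space of $\alpha\in\Phi$, and let $\Phi^+$ be the set of roots of $\fb$. The coroot $h_\alpha$ spans $[\g_\alpha,\g_{-\alpha}]$, and the reflection $s_\alpha$ acts on $\h$ by $h\mapsto h-\alpha(h)h_\alpha$. For $\alpha,\beta\in\Phi$ we have (see \cite[Sections 8.3 and 8.4]{HumLie})
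\begin{equation}\label{brackets}
[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}\ \text{ if }\alpha+\beta\in\Phi,
\qquad\text{and}\qquad
[\g_\alpha,[\g_\alpha,\g_{-\alpha}]]=\g_\alpha .
\end{equation}
We write $\le$ for the Bruhat order and $\ell$ for the length function on $W$. Thus $C_v\subseteq X_w$ exactly when $v\le w$. If $\alpha$ and $w\alpha$ both lie in $\Phi^+$, then $ws_\alpha>w$.

\subsection{Hessenberg spaces}
A subspace $K\subseteq\g$ is a Hessenberg space exactly when $[\fb,K]\subseteq K$. Such a space is $T$-stable, so
\begin{equation}\label{weights}
K=(K\cap\h)\oplus\bigoplus_{\alpha\in\Phi_K}\g_\alpha,
\qquad\text{where }\Phi_K:=\{\alpha\in\Phi:\g_\alpha\subseteq K\}.
\end{equation}
Given $x\in\g$, the linear span $M_x$ of the orbit $B\cdot x$ is a Hessenberg space. The cell $C_w$ lies in $\B(x,H)$ if and only if $\dot w^{-1}b^{-1}\cdot x\in H$ for all $b\in B$. As $H$ is a subspace, this says that
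\begin{equation}\label{cell}
C_w\subseteq\B(x,H)\iff \dot w^{-1}\cdot M_x\subseteq H .
\end{equation}

\subsection{Types A and C}\label{sec.AC}
Set $m=n$ if $G$ is $GL_n(\C)$ or $SL_n(\C)$, and $m=2n$ if $G=Sp_{2n}(\C)$. Write $[m]=\{1,\dots,m\}$. In type C we put $p'=2n+1-p$ and use the alternating form whose only nonzero values on the standard basis are $\langle e_p,e_{p'}\rangle=-\langle e_{p'},e_p\rangle=1$ for $p\le n$. In both types, $T$ and $B$ consist of the diagonal and the upper triangular matrices in $G$.

The group $W$ is $S_m$ in type A, and $\{w\in S_m: w(p')=w(p)'\text{ for all }p\}$ in type C. We write $w_p$ for $w(p)$. A permutation \textbf{contains} a pattern if some subsequence of $w_1,\dots,w_m$ is in the same relative order as the pattern, and \textbf{avoids} it otherwise.

Let $\epsilon_p\in\h^*$ be the $p$-th diagonal entry, so that $\epsilon_{p'}=-\epsilon_p$ in type C. For distinct $p,q\in[m]$ set $\alpha(p,q):=\epsilon_p-\epsilon_q$. In both types the following statements hold.
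\begin{itemize}
\item Each $\alpha(p,q)$ is a root, and each root has this form. (In type C we have $\alpha(p,q)=\alpha(q',p')$, and the long roots are $\alpha(p,p')=2\epsilon_p$.)
\item The root $\alpha(p,q)$ is positive if and only if $p<q$.
\item Each $w\in W$ sends $\alpha(p,q)$ to $\alpha(w_p,w_q)$.
\item The reflection $s_{\alpha(p,q)}$ exchanges $p$ with $q$, exchanges $p'$ with $q'$ in type C, and fixes all other indices.
\end{itemize}

\section{Highest weight vectors and the equality question in all types}\label{sec.highest}

Our first statement is \cite[Theorem 1.6]{EPS}, where it is deduced from a theorem of Bernstein, Gelfand and Gelfand \cite{BGG}. We give the well-known direct argument with extremal weight coordinates (compare \cite[Section 3]{FZ}).

\begin{theorem}
Let $v_\lambda$ be a highest weight vector in an irreducible $G$-module whose highest weight $\lambda$ has trivial stabilizer in $W$. For $w\in W$, let $H_w$ be the Demazure module spanned by $B\dot w\cdot v_\lambda$. Then $X_w=\B(v_\lambda,H_{w^{-1}})$.
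\end{theorem}

\begin{proof}
The line $\C v_\lambda$ is $B$-stable, so $\B(v_\lambda,H_{w^{-1}})$ is the union of the cells $C_u$ with $\dot u^{-1}\cdot v_\lambda\in H_{w^{-1}}$. Since inversion preserves the Bruhat order, it suffices to show that $\dot u\cdot v_\lambda\in H_w$ if and only if $u\le w$.

If $u\le w$, then $\dot u\in\overline{B\dot wB}$, so $\dot u\cdot v_\lambda\in H_w$. Conversely, if $\dot u\cdot v_\lambda\in H_w$, then $\dot u^{-1}g\cdot v_\lambda$ has a nonzero component of weight $\lambda$ for some $g\in B\dot w$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup, and choose $y\in W$ with $\dot u^{-1}g\in U^-\dot yB$. Since $U^-$ can only lower weights, $y\lambda=\lambda$, and so $y=e$. Hence the point $gB\in X_w$ lies in $\dot uU^-B/B$, which a one-parameter subgroup of $T$ contracts to $\dot uB$. As $X_w$ is closed and $T$-stable, $u\le w$.
\end{proof}

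The next statement gives \cite[Theorem 1.7]{EPS}. The proof is the original one, rewritten by means of \eqref{cell}.

\begin{theorem}
Let $\fl$ be a nonabelian simple ideal of $\g$, not of type $A_1$ or $A_2$. Let $\theta$ be its highest root, $W_\fl\le W$ its Weyl group, and $w_\fl$ the longest element of $W_\fl$. Then some $y\ne e$ in $W_\fl$ fixes $\theta$, and for every such $y$ the variety $X_{yw_\fl}$ is not equal to any adjoint Hessenberg variety in $\B$.
\end{theorem}

\begin{proof}
The extended Dynkin diagram shows that some simple root of $\fl$ is orthogonal to $\theta$, so $y$ exists. Put $w=yw_\fl$, so that $w<w_\fl$ and $w^{-1}\theta=-\theta$. Suppose that $X_w=\B(x,H)$, and set $M=M_x$. Then $\dot w^{-1}\cdot M\subseteq H$.

If $M\cap\fl=0$, then $[\fb\cap\fl,M]=0$. This forces $[\fl,M]=0$, because $\fb\cap\fl$ has trivial centralizer in $\fl$. If $M\cap\fl\neq0$, then $M$ contains the unique $B$-stable line $\g_\theta$ of $\fl$. In that case $H$ contains the lowest weight space $\g_{-\theta}$, and hence all of $\fl$. Either way, one of $M$ and $H$ is stable under the connected subgroup $L$ with Lie algebra $\fl$. We may take $\dot w$ and $\dot w_\fl$ in $L$, and it follows that $\dot w_\fl^{-1}\cdot M\subseteq H$. Now \eqref{cell} gives $w_\fl\le w$, a contradiction.
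\end{proof}

\section{The equality question in types A and C and pattern avoidance}\label{sec.pattern}

In this section $G$ is $GL_n(\C)$, $SL_n(\C)$ or $Sp_{2n}(\C)$, with the notation of Section \ref{sec.AC}, and $M,H\subseteq\g$ are Hessenberg spaces. In view of \eqref{cell}, we want to pass from $\dot w^{-1}\cdot M\subseteq H$ to $\dot v^{-1}\cdot M\subseteq H$ for some $v>w$. The first two lemmas deal with the root spaces in $M$, and the third with $M\cap\h$.

\subsection{Three lemmas}
We start with the familiar staircase shape of a Hessenberg space. In type A this is \cite[Lemma 4.2]{EPS}.

\begin{lemma}\label{stair}
Let $K\subseteq\g$ be a Hessenberg space with $\alpha(p,q)\in\Phi_K$. If $c\le p$, $d\ge q$ and $c\ne d$, then $\alpha(c,d)\in\Phi_K$.
\end{lemma}

\begin{proof}
If just one index changes, then $\alpha(c,d)-\alpha(p,q)$ is the positive root $\alpha(c,p)$ or $\alpha(q,d)$, and the first identity in \eqref{brackets} applies. If both change, we change them one at a time, passing through $(c,q)$ if $c\ne q$, or through $(p,d)$ if $d\ne p$. In the remaining case $(c,d)=(q,p)$, the root $\alpha(c,d)=-\alpha(p,q)$ is positive, and the second identity in \eqref{brackets} applies.
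\end{proof}

\begin{definition}
For $w\in W$, let $R(w)$ be the set of all $v\in W$ such that for each $p\in[m]$ there exist $p^-,p^+\in[m]$ with
\[
p^-\le p\le p^+\qquad\text{and}\qquad w_{p^-}\ge v_p\ge w_{p^+}.
\]
\end{definition}

In the language of \cite{Sj}, these are the $v\in W$ covered by the \textbf{right hull} of $w$.

\begin{lemma}\label{hull}
If $w^{-1}\Phi_M\subseteq\Phi_H$ and $v\in R(w)$, then $v^{-1}\Phi_M\subseteq\Phi_H$.
\end{lemma}

\begin{proof}
Given $\alpha(v_p,v_q)\in\Phi_M$, we must show that $\alpha(p,q)\in\Phi_H$. It suffices to find distinct indices $c,d$ with
\begin{equation}\label{four}
w_c\le v_p,\qquad w_d\ge v_q,\qquad p\le c,\qquad q\ge d.
\end{equation}
Indeed, Lemma \ref{stair} then gives $\alpha(w_c,w_d)\in\Phi_M$, the hypothesis gives $\alpha(c,d)\in\Phi_H$, and Lemma \ref{stair} again gives $\alpha(p,q)\in\Phi_H$.

The pair $(c,d)=(p^+,q^-)$ satisfies \eqref{four}, so we are done unless $p^+=q^-$. In that case $p<q$ and $v_q<v_p$. Now the pair $(c,d)=(q^+,p^-)$ works, since $d\le p<q\le c$ and $w_c\le v_q<v_p\le w_d$.
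\end{proof}

\begin{lemma}\label{cartan}
Let $v=ws_\alpha$, where $\alpha$ and $w\alpha$ are positive roots. If $\dot w^{-1}\cdot M\subseteq H$ and $v^{-1}\Phi_M\subseteq\Phi_H$, then $\dot v^{-1}\cdot M\subseteq H$.
\end{lemma}

\begin{proof}
By \eqref{weights}, we need only show that for each $h\in M\cap\h$ the element
\[
\dot v^{-1}\cdot h=\dot w^{-1}\cdot h-(w\alpha)(h)\,h_\alpha
\]
lies in $H$. The first term does, so we may assume that $(w\alpha)(h)\ne0$. Then $\g_{w\alpha}=[\g_{w\alpha},h]\subseteq M$. Hence $-\alpha=v^{-1}(w\alpha)\in\Phi_H$, and so $h_\alpha\in[\g_\alpha,\g_{-\alpha}]\subseteq H$.
\end{proof}

\subsection{Proof of Theorem \ref{pattern.intro}}
We prove the theorem in the following form.

\begin{theorem}\label{pattern}
Suppose that $w\in W$ contains $[4231]$. Then there is some $v>w$ such that every adjoint Hessenberg variety containing $C_w$ also contains $C_v$. In particular, $X_w$ is not an adjoint Hessenberg variety.
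\end{theorem}

\begin{proof}
Choose $i<j<k<l$ with $w_l<w_j<w_k<w_i$. Set $\alpha=\alpha(j,k)$ and $v=ws_\alpha$. Both $\alpha$ and $w\alpha$ are positive, so $v>w$. Moreover $v\in R(w)$: we take $(p^-,p^+)=(i,l)$ for $p\in\{j,k\}$, symmetrically $(p^-,p^+)=(l',i')$ for $p\in\{j',k'\}$ in type C, and $p^-=p^+=p$ for all other $p$. (If $k=j'$, either of the first two choices will do.)

Suppose that $C_w\subseteq\B(x,H)$, and set $M=M_x$. By \eqref{cell} we have $\dot w^{-1}\cdot M\subseteq H$, and in particular $w^{-1}\Phi_M\subseteq\Phi_H$. Lemma \ref{hull} gives $v^{-1}\Phi_M\subseteq\Phi_H$, and then Lemma \ref{cartan} gives $\dot v^{-1}\cdot M\subseteq H$. By \eqref{cell}, $C_v\subseteq\B(x,H)$.
\end{proof}

\subsection{Three more patterns in type A}\label{sec.more}
Let $W=S_n$. Sj\"ostrand proved in \cite{Sj} that $R(w)$ is a lower ideal in the Bruhat order, and that it equals $\{v:v\le w\}$ if and only if $w$ avoids $[4231]$, $[35142]$, $[42513]$ and $[351624]$. These results are used only in the following proof.

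\begin{proof}[Proof of Corollary \ref{more}]
Suppose that $X_w=\B(x,H)$, and set $M=M_x$. As the ideal $R(w)$ contains $w$, it is enough to show that each $v\in R(w)$ satisfies $v\le w$. We induct on $\ell(v)$, the case $v=e$ being clear. Write $v=us_\alpha$ with $\alpha$ simple and $u<v$, so that $u\alpha$ is positive. Then $u\in R(w)$, so $u\le w$, and $\dot u^{-1}\cdot M\subseteq H$ by \eqref{cell}. Lemma \ref{hull} gives $v^{-1}\Phi_M\subseteq\Phi_H$. Lemma \ref{cartan}, with $u$ in place of $w$, now gives $\dot v^{-1}\cdot M\subseteq H$. Therefore $C_v\subseteq X_w$.
\end{proof}

\section{The isomorphism question in type A}\label{sec.iso}

Let $G$ be $GL_n(\C)$ or $SL_n(\C)$ with $n\ge3$. We identify $gB\in\B$ with the flag $V_\bullet$ in which $V_k$ is spanned by the first $k$ columns of $g$. For a projective variety $Y$, put $\Poin(Y,t)=\sum_k\dim H^k(Y;\C)\,t^k$. We write $[k]_q=1+q+\dots+q^{k-1}$ and $[k]_q!=[1]_q\cdots[k]_q$. Since $X_{s_iw_0}$ is irreducible of codimension one, the next result implies Theorem \ref{iso.intro}.

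\begin{theorem}\label{iso}
If $3\le i\le n-3$, then no irreducible adjoint Hessenberg variety of codimension one in $\B$ has the same Betti numbers as $X_{s_iw_0}$.
\end{theorem}

We deduce this from a divisibility statement. Setting $t=-1$ in it recovers \cite[Proposition 1.10]{EPS}.

\begin{proposition}\label{bundle}
If the adjoint Hessenberg variety $Y=\B(x,H)$ is irreducible of codimension one in $\B$, then $[n-2]_{t^2}!$ divides $\Poin(Y,t)$ in $\mathbb{Z}[t]$.
\end{proposition}

\begin{proof}
As $Y$ is neither empty nor all of $\B$, the matrix $x$ is not scalar and $H$ is not $G$-stable. In particular $H\not\supseteq\mathfrak{sl}_n(\C)$. The lowest root space $\g_{\alpha(n,1)}$ generates $\mathfrak{sl}_n(\C)$ as a $B$-module, so $\alpha(n,1)\notin\Phi_H$. By \eqref{weights}, every matrix in $H$ has $(n,1)$ entry zero, and therefore
\[
Y\subseteq D:=\{V_\bullet : xV_1\subseteq V_{n-1}\}.
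\]
Since $x$ is not scalar, some line $V_1$ is not $x$-stable, and some hyperplane contains $V_1$ but not $xV_1$. Thus $D\ne\B$.

Let $\pi$ send $V_\bullet$ to the partial flag $(V_1,V_{n-1})$, and set $Z=\pi(Y)$. Then $\pi^{-1}(Z)$ is the bundle of full flags in the rank $n-2$ vector bundle $V_{n-1}/V_1$ over the irreducible projective variety $Z$. In particular it is closed and irreducible. Membership in $D$ depends only on $\pi(V_\bullet)$, so
\[
Y\subseteq\pi^{-1}(Z)\subseteq D\subsetneq\B .
\]
As $Y$ has codimension one, $Y=\pi^{-1}(Z)$. Hence $Y$ is obtained from $Z$ by successively projectivizing vector bundles of ranks $n-2,n-3,\dots,1$. The projective bundle formula gives $\Poin(Y,t)=[n-2]_{t^2}!\,\Poin(Z,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
The map $u\mapsto uw_0$ reverses the Bruhat order. So $C_{uw_0}$ lies outside $X_{s_iw_0}$ exactly when $s_i\not\le u$, that is, when $u\in S_i\times S_{n-i}$. This cell has dimension $\binom n2-\ell(u)$. Counting cells by means of $\sum_{u\in S_k}q^{\ell(u)}=[k]_q!$, and writing $q=t^2$, we get
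\[
\Poin(X_{s_iw_0},t)=[n]_q!-q^{\binom n2}\,[i]_{1/q}!\,[n-i]_{1/q}! .
\]
Let $q$ be a primitive root of unity of order $n-2\ge4$. Each of $[k]_q$ and $[k]_{1/q}$ vanishes exactly when $n-2$ divides $k$. The first term on the right is therefore zero, while the second is nonzero because $i$ and $n-i$ are less than $n-2$. Since $[n-2]_q!=0$, the polynomial $[n-2]_{t^2}!$ does not divide $\Poin(X_{s_iw_0},t)$. The theorem now follows from Proposition \ref{bundle}.
\end{proof}

\begin{thebibliography}{GKM06}

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BGG73]{BGG}
I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, Schubert cells and cohomology of the spaces $G/P$, \emph{Russian Math. Surveys} 28 (1973), no.~3, 1--26.

\bibitem[DPS92]{DPS}
F.~De~Mari, C.~Procesi and M.~A. Shayman, Hessenberg varieties, \emph{Trans. Amer. Math. Soc.} 332 (1992), 529--534.

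\bibitem[EPS21]{EPS}
L.~Escobar, M.~Precup and J.~Shareshian, Which Schubert varieties are Hessenberg varieties?, arXiv:2107.07929. Numbered references are to the version of July 2021.

\bibitem[EPS22]{EPS2}
L.~Escobar, M.~Precup and J.~Shareshian, Hessenberg varieties of codimension one in the flag variety, arXiv:2208.06299.

\bibitem[FZ00]{FZ}
S.~Fomin and A.~Zelevinsky, Recognizing Schubert cells, \emph{J. Algebraic Combin.} 12 (2000), 37--57.

\bibitem[GKM06]{GKM}
M.~Goresky, R.~Kottwitz and R.~MacPherson, Purity of equivalued affine Springer fibers, \emph{Represent. Theory} 10 (2006), 130--146.

\bibitem[GR02]{GR}
V.~Gasharov and V.~Reiner, Cohomology of smooth Schubert varieties in partial flag manifolds, \emph{J. London Math. Soc.} (2) 66 (2002), 550--562.

\bibitem[Hum72]{HumLie}
J.~E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Graduate Texts in Mathematics 9, Springer, 1972.

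\bibitem[Hum75]{HumLAG}
J.~E. Humphreys, \emph{Linear Algebraic Groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem[MT04]{MT}
A.~Marcus and G.~Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem[Sj\"o07]{Sj}
J.~Sj\"ostrand, Bruhat intervals as rooks on skew Ferrers boards, \emph{J. Combin. Theory Ser. A} 114 (2007), 1182--1198. The results used here are Theorem 3.1 and Proposition 4.1 of arXiv:math/0601615.

\end{thebibliography}

\end{document}
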